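\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof that bipartite expansions are obligatory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiher proved that every $k$-uniform hypergraph of uncountable chromatic
number contains the $k$-uniform expansion of $K_{n,n}$ for every finite $n$.
We derive this in two short steps from the classical graph case, applied to
the shadow of a maximal linear subhypergraph. The same argument yields the
expansion of $K_{n,\aleph_1}$. A proof of the graph case is included, so the
paper is self-contained.
\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC. Throughout, $k\ge 2$ and $n\ge 1$ are integers. A colouring of
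the vertices of a hypergraph $H$ is \emph{proper} if no edge is monochromatic,
and $\chi(H)$ is the least number of colours in a proper colouring. The
\emph{expansion} $F^{(k)}$ of a graph $F$ is the $k$-uniform hypergraph
obtained by adding $k-2$ new vertices to every edge of $F$, with disjoint sets
of new vertices for distinct edges. Subgraphs and subhypergraphs need not be
induced.

\subsection*{Previous results}
The starting point is the following theorem on graphs.

\begin{known}[Erd\H{o}s and Hajnal {\cite[Corollary 5.6]{EH}}]\label{thm:EH}
Every graph of uncountable chromatic number contains $K_{n,\aleph_1}$.
\end{known}

Reiher extended its finite form to hypergraphs, showing that $K^{(k)}_{n,n}$
is \emph{obligatory}:

\begin{known}[Reiher {\cite[Theorem 1.2]{R}}]\label{thm:R}
Every $k$-uniform hypergraph of uncountable chromatic number contains
$K^{(k)}_{n,n}$.
\end{known}

Reiher's proof is an induction on $k$, with the Erd\H{o}s--Hajnal theorem as
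its base. It takes a counterexample of least cardinality, uses product
colourings to discard the edges that contain roots of large delta systems, and
decomposes what remains along a chain of elementary submodels. It then finds a
large $(k-1)$-uniform expansion in one layer and extends part of it by a
pigeonhole argument. This is the simplest earlier proof known to us.

Theorem~\ref{thm:R} supplies the building blocks in Li's recent classification
of obligatory triple systems \cite{Li}. That paper quotes the theorem as an
external input. It also reports a Lean formalisation covering this input,
which we have not examined.

\subsection*{What is new}
We reduce the hypergraph problem directly to the graph problem, for all $k$ at
once. The key observation is that the pairs covered by a maximal linear
subhypergraph of $H$ form a graph of chromatic number at least $\chi(H)$. After
one application of Theorem~\ref{thm:EH} to this graph, the expansion can be
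chosen greedily. The reduction uses no induction on $k$, no minimal
counterexample, no delta systems and no elementary submodels. It also gives a
stronger conclusion, namely the full analogue of Theorem~\ref{thm:EH}.

\begin{theorem}\label{thm:main}
For all integers $k\ge2$ and $n\ge1$, every $k$-uniform hypergraph of
uncountable chromatic number contains $K^{(k)}_{n,\aleph_1}$. In particular,
it contains $K^{(k)}_{n,n}$.
\end{theorem}

The individual tools are familiar. Taking a maximal linear family is the usual
greedy packing argument. Finding expansions through shadow graphs is standard
in finite Tur\'an theory; see \cite{KMV}, and compare \cite{GP} for complete
bipartite graphs and linear hypergraphs. Our contribution is to combine these
tools so as to transfer uncountable chromatic number from a hypergraph to a
graph.

Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:EH} recalls the standard proof of Theorem~\ref{thm:EH}.

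\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $H=(V,E)$ be a $k$-uniform hypergraph with $\chi(H)>\aleph_0$.

\medskip
\noindent\textbf{Step 1: pass to a graph.}
A set of edges is \emph{linear} if any two distinct members share at most one
vertex. By Zorn's lemma there is a maximal linear set $L\subseteq E$. Call its
members \emph{lines}. Let $G$ be the \emph{shadow} of $L$: the graph on $V$ in
which two distinct vertices $x,y$ are adjacent if some line contains both.
This line is then unique, and we denote it by $\ell(x,y)$.

Every $e\in E$ shares at least two vertices with some line, since otherwise
$L\cup\{e\}$ would be a larger linear set. Thus every edge of $H$ contains an
edge of $G$, and every proper colouring of $G$ is a proper colouring of $H$.
Hence $\chi(G)>\aleph_0$. By Theorem~\ref{thm:EH} there are disjoint sets
$X,Y\subseteq V$ with $|X|=n$ and $|Y|=\aleph_1$ such that $\ell(x,y)$ exists
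for all $x\in X$ and $y\in Y$.

\medskip
\noindent\textbf{Step 2: choose greedily.}
We pick vertices $y_\alpha\in Y$ for $\alpha<\omega_1$, one at a time. At
stage $\alpha$, the set of vertices used so far,
\[
  S_\alpha=X\cup\bigcup_{\beta<\alpha}\ \bigcup_{x\in X}\ell(x,y_\beta),
\]
is countable. Two vertices lie on at most one line, so only countably many
lines contain two or more vertices of $S_\alpha$. As lines are finite and $Y$
is uncountable, we can choose $y_\alpha\in Y$ on none of these lines. Then
\[
  \ell(x,y_\alpha)\cap S_\alpha=\{x\}\qquad\text{for every }x\in X.
\]
In particular, $y_\alpha\notin S_\alpha$ and the $n$ lines $\ell(x,y_\alpha)$
are distinct. By linearity, any two of them meet only in $y_\alpha$.

So stage $\alpha$ adds a new vertex $y_\alpha$ and joins it to each $x\in X$
by an edge whose other $k-2$ vertices are new and lie in no other edge of that
stage. Therefore the edges $\ell(x,y_\alpha)$, for $x\in X$ and
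$\alpha<\omega_1$, form a copy of $K^{(k)}_{n,\aleph_1}$ in $H$. \qed

\section{The graph case}\label{sec:EH}

For completeness we give the classical closure argument for
Theorem~\ref{thm:EH}, which goes back to Erd\H{o}s and Hajnal. Nothing in this
section is new.

\begin{proof}[Proof of Theorem~\ref{thm:EH}]
Let $G$ be a graph on $V$ containing no $K_{n,\aleph_1}$, so that any $n$
distinct vertices have only countably many common neighbours. We prove
$\chi(G)\le\aleph_0$ by induction on $\kappa=|V|$. This is trivial for
$\kappa\le\aleph_0$, so let $\kappa$ be uncountable.

Call $A\subseteq V$ \emph{closed} if every vertex outside $A$ has fewer than
$n$ neighbours in $A$. The empty set is closed, and since $n$ is finite, so is
the union of any chain of closed sets. Every $A\subseteq V$ has a least closed
superset, obtained by adding all common neighbours of all $n$-element subsets
and repeating this $\omega$ times. Its size is at most $|A|+\aleph_0$.

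Write $V=\{v_\alpha:\alpha<\kappa\}$, and let $A_\alpha$ be the least closed
superset of $\{v_\beta:\beta\le\alpha\}$. The sets $A_\alpha$ form a chain,
and each has size less than $\kappa$. The \emph{layers}
$A_\alpha\setminus\bigcup_{\beta<\alpha}A_\beta$ partition $V$. Applying the
induction hypothesis to each layer gives a map $c\colon V\to\omega$ that takes
different values on adjacent vertices of the same layer.

Since each set $\bigcup_{\beta<\alpha}A_\beta$ is closed, every vertex has
fewer than $n$ neighbours in earlier layers. Going through the layers in
order, we can therefore choose $d(v)\in\{1,\dots,n\}$ different from $d(u)$
for all neighbours $u$ of $v$ in earlier layers. Now $v\mapsto(c(v),d(v))$ is
a proper colouring of $G$ with countably many colours.
\end{proof}

\section{Remarks}

\begin{remark}
For Theorem~\ref{thm:R} alone, stop Step~2 after $n$ stages. Each set
$S_\alpha$ then has at most $kn^2$ elements, so the lines to be avoided cover
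at most $k\binom{kn^2}{2}<k^3n^4$ vertices. Hence $|Y|=k^3n^4$ suffices. The
only input needed is thus that graphs of uncountable chromatic number contain
all finite bipartite graphs, which is exactly the base case quoted in
\cite{R}.
\end{remark}

\begin{remark}
Step~1 does not assert that $(V,L)$ has uncountable chromatic number, and this
can fail. The complete $3$-uniform hypergraph on $\omega_1$ has chromatic
number $\aleph_1$, but all its linear subhypergraphs are countably colourable
(see \cite[\S3]{Rsurvey}). It is the shadow of $L$ that inherits the large
chromatic number.
\end{remark}

\begin{remark}
Let $\lambda$ be any infinite cardinal. Both proofs remain valid with
``countable'' replaced by ``of size at most $\lambda$'', with $\lambda$ as the
set of values of $c$, and with $\lambda^+$ in place of $\aleph_1$ and
$\omega_1$. Thus every $k$-uniform hypergraph $H$ with $\chi(H)>\lambda$
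contains $K^{(k)}_{n,\lambda^+}$.
\end{remark}

\end{document}
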